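\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rank}{\operatorname{rank}}
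\newcommand{\len}{\operatorname{len}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}

\numberwithin{equation}{theorem}

\begin{document}

\title[Quasi-Frobenius rings under derived equivalence]
{Virtually exact quasi-Frobenius rings\\ under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study derived equivalences of artinian rings which need not be finite over their centres.
We prove that every ring derived equivalent to a virtually exact quasi-Frobenius ring is quasi-Frobenius,
and that the two Nakayama permutations are conjugate.
Virtually exact rings include Azumaya's exact rings and all their finite normalizing extensions,
with arbitrary residue division rings.
The geometric finiteness theorem used for algebras over a field is false for these rings.
We replace it by a descending chain condition for tilting complexes.
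\end{abstract}
\maketitle


\section{Introduction}\label{intro}

Derived equivalence is one of the basic ways of comparing two rings.
By Rickard's theorem \cite{R}, the rings derived equivalent to a ring $R$
are the endomorphism rings of the tilting complexes over $R$.
Some properties, such as finiteness of the global dimension or of the self-injective dimension,
can be read off from the derived category.
The values of these dimensions usually change,
so there is no formal reason for self-injectivity to be preserved.

Recall that a ring is \emph{quasi-Frobenius} if it is artinian and self-injective.
This paper is concerned with the following question.

\begin{question}\label{question}
Is every ring derived equivalent to a quasi-Frobenius ring again quasi-Frobenius?
\end{question}

Al-Nofayee and Rickard \cite{AR} gave a positive answer
for finite dimensional algebras over an algebraically closed field.
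Aihara \cite[Appendix]{A} expressed the proof in terms of the silting order:
a tilting complex $T$ and the Nakayama functor $\nu$ give a chain
\[T\geq\nu T\geq\nu^2T\geq\cdots,\]
which is periodic because there are only finitely many rigid complexes with given terms \cite{HZS,AR}.
Xi and Zhang \cite{XZ} treated algebras over arbitrary fields,
and proved that derived equivalent self-injective Artin algebras have conjugate Nakayama permutations.
The lack of an answer beyond algebras over a field was pointed out by Enomoto and Marczinzik \cite{EM},
and Pan \cite{P} has since obtained a version for algebras finite over a commutative base ring.

All these results concern rings which are finitely generated over their centres.
Without this assumption there are three difficulties.
It is not clear that the endomorphism ring of a tilting complex is artinian.
There is no duality over a base ring with which to define $\nu$.
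Finally, the finiteness of rigid complexes is false: see Example \ref{many rigid}.

We overcome these difficulties for a class of rings modelled on Azumaya's exact rings \cite{Az}.
We call $R$ an \emph{exact extension} of a subring $A$
if the $A$-bimodule $R$ has a finite composition series
whose factors are Morita equivalence bimodules between simple artinian factor rings of $A$.
A ring is \emph{virtually exact} if it is Morita equivalent to an exact extension.
This class contains the Artin algebras, the serial artinian rings,
and the rings $D\otimes_k\Lambda$ and $D*G$,
where $D$ is an arbitrary division ring, $\Lambda$ is a finite dimensional algebra over a central subfield $k$,
and $G$ is a finite group: see Example \ref{examples}.
In particular, no polynomial identity is assumed.

Our main result is the following.

\begin{theorem}\label{main}
Any ring derived equivalent to a virtually exact quasi-Frobenius ring is quasi-Frobenius.
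Moreover the Nakayama permutations of the two rings are conjugate.
\end{theorem}

The second result does not involve self-injectivity.
It shows that in Theorem \ref{main} it does not matter which of the two rings is assumed to be virtually exact.

\begin{theorem}\label{closed}
Any ring derived equivalent to a virtually exact ring is virtually exact.
In particular it is left and right artinian.
\end{theorem}

Thus Question \ref{question} has a positive answer as soon as one of the two rings is virtually exact.
We do not settle it for arbitrary quasi-Frobenius rings;
Remark \ref{general} explains where the hypothesis enters.

The paper is arranged in the following way.

In Section \ref{chain section} we prove a descending chain condition for tilting complexes
over any right artinian ring (Theorem \ref{chain}).
It rests on the Harada--Sai lemma and takes the place of the geometric argument.

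In Section \ref{exact section} we recall exact bimodules, and show that the exact composition factors of a bimodule
can be separated from the others by a one-sided idempotent (Proposition \ref{splitting}).

In Section \ref{tilting section} we apply this to minimal approximations.
We obtain Theorem \ref{closed} and a description of the double duals of the bimodules
occurring in a tilting complex (Proposition \ref{double dual}).

In Section \ref{QF section} we construct $\nu T$ without a Nakayama functor,
and prove Theorem \ref{main} by means of the chain of \cite[Appendix]{A} displayed above.

\medskip
{\bf Notation.}
Rings have an identity, which is shared by their subrings.
Modules are right modules, and endomorphisms act on the left.
We write $\len_RX$ for the composition length of an $R$-module $X$;
for a bounded complex it is the sum of the lengths of the terms.
We denote by $\Kb(\proj R)$ the bounded homotopy category of finitely generated projective $R$-modules,
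and view it inside the bounded derived category $\Db(\Mod R)$.
An unadorned $\Hom$ is taken in the derived category.
For an object $X$, we write $\add X$ for the category of summands of finite sums of copies of $X$,
and $\thick X$ for the thick subcategory generated by $X$.


\section{Tilting complexes and a chain condition}\label{chain section}

\subsection{Preliminaries}

In this section $R$ is a right artinian ring with radical $J$.

A bounded complex of finitely generated $R$-modules has finite length,
so its endomorphism ring is semiprimary.
Hence $\Kb(\proj R)$ is a Krull--Schmidt category with semiprimary endomorphism rings.
Each object is represented by a \emph{minimal} complex $X$, that is, one with $d(X^m)\subseteq X^{m+1}J$ for all $m$.
Equivalently, $X$ has no non-zero contractible summand.
A homotopy equivalence between minimal complexes is an isomorphism of complexes.

An object $T$ of $\Kb(\proj R)$ is a \emph{tilting complex}
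if $\Hom(T,T[m])=0$ for $m\neq0$ and $\thick T=\Kb(\proj R)$.
It is \emph{basic} if its indecomposable summands are pairwise non-isomorphic.
We always represent tilting complexes by minimal complexes.

\begin{theorem}\cite{R}\label{Rickard}
A ring $B$ is derived equivalent to $R$ if and only if $B\simeq\End(T)$ for a tilting complex $T$.
In this case there is a triangle equivalence $\Phi:\Db(\Mod R)\to\Db(\Mod B)$ with $\Phi T\simeq B$,
which restricts to an equivalence $\Kb(\proj R)\to\Kb(\proj B)$.
\end{theorem}

Note that $H^m(\Phi X)\simeq\Hom(T,X[m])$ as $B$-modules.

Following \cite{AI}, we write $X\geq Y$ if $\Hom(X,Y[m])=0$ for all $m>0$.
If $T$ is concentrated in degrees $-\ell,\dots,0$, then $T\geq R[\ell]\geq T[\ell]$.
A morphism $f:M\to X$ is a \emph{right $\add T$-approximation}
if $M\in\add T$ and $\Hom(T,f)$ is surjective.
It is \emph{right minimal} if $fg=f$ implies that $g$ is invertible.

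The next lemma is a special case of results of Aihara and Iyama \cite[Section 2]{AI}.

\begin{lemma}\label{resolution}
Let $T$ be a tilting complex and $X=X_0$ an object of $\Kb(\proj R)$ with $T\geq X\geq T[\ell]$, where $\ell\geq0$.
\begin{enumerate}[{\rm (1)}]
\item There are triangles
\[X_{j+1}\to M_j\xrightarrow{f_j}X_j\to X_{j+1}[1]\qquad(0\leq j\leq\ell)\]
such that $f_j$ is a minimal right $\add T$-approximation, $T\geq X_j$ and $X_{\ell+1}=0$.
\item If $X$ is a shift of $R$, then $\add(M_0\oplus\cdots\oplus M_\ell)=\add T$.
\item Any object $Y$ with $Y\geq T$ satisfies $Y\geq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\Phi X$ by a minimal complex $P$ over the semiprimary ring $B=\End(T)$.
The hypothesis says that $P$ is concentrated in degrees $-\ell,\dots,0$.
Its brutal truncations give (1), with $\Phi M_j=P^{-j}$, and (3) follows from (1).
If the projective cover of a simple $B$-module $L$ does not occur in $P$,
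then $\Hom(P,L[m])=0$ for all $m$, and so $B\notin\thick P$.
This proves (2).
\end{proof}

The condition $X\geq T[\ell]$ always holds for large $\ell$.
The case $\ell=0$ shows that basic tilting complexes with $T\geq T'\geq T$ are isomorphic.

\subsection{A descending chain condition}

We use the lemma of Harada and Sai \cite{HS}:
a composite of $2^c-1$ non-isomorphisms between indecomposable modules of length at most $c$ is zero.
Complexes supported in a fixed finite range of degrees are modules over a ring, so the lemma applies to them.
Hence in $\Kb(\proj R)$ a composite of $2^c-1$ radical morphisms
between minimal complexes of length at most $c$ is zero.

Every morphism $g$ of $\Kb(\proj R)$ is isomorphic to a direct sum of an identity $1_Z$ and a radical morphism.
We denote by $\rank g$ the number of indecomposable summands of $Z$, counted with multiplicity.
It is the length of the image of $g$ in the semisimple category obtained by factoring out the radical.
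Thus it is additive on direct sums, and $\rank(gg')\leq\min\{\rank g,\rank g'\}$.

\begin{lemma}\label{stabilize}
Let $N_0\xrightarrow{g_0}N_1\xrightarrow{g_1}\cdots$ be a sequence in $\Kb(\proj R)$
of minimal complexes of length at most $c$.
Suppose that there are right minimal morphisms $f_k:N_k\to X$ with $f_k=f_{k+1}g_k$.
Then $g_k$ is an isomorphism for all large $k$.
\end{lemma}
\begin{proof}
For $l\geq k$ let $g_{l,k}:N_k\to N_l$ be the composite, and put $\rho(k)=\min_{l>k}\rank g_{l,k}$.
This function is non-decreasing and bounded, so it takes a constant value $\rho$ for $k\geq k_0$.
It suffices to show that $N_k$ has exactly $\rho$ indecomposable summands for every $k\geq k_0$,
since $\rank g_k\geq\rho$.

Put $t=2^c$ and choose $k=k_1<k_2<\cdots<k_t$ with $\rank g_{k_{j+1},k_j}=\rho$ for all $j$.
Then $\rank g_{k_t,k_1}=\rho$.
So there are an object $Z$ with $\rho$ indecomposable summands
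and morphisms $s:Z\to N_{k_1}$ and $r:N_{k_t}\to Z$ such that $rg_{k_t,k_1}s=1_Z$.
The idempotents
\[p_j=g_{k_j,k_1}\,s\,r\,g_{k_t,k_j}\in\End(N_{k_j})\]
commute with the transition morphisms.
They give decompositions $N_{k_j}=Z\oplus C_j$ in which $g_{k_{j+1},k_j}=1_Z\oplus h_j$.
Comparing ranks, we see that every $h_j$ is radical, whence $h_{t-1}\cdots h_1=0$.
Therefore $f_k=f_{k_t}g_{k_t,k}$ vanishes on $C_1$, that is, $f_k=f_kp_1$.
Right minimality gives $C_1=0$.
\end{proof}

The theorem below is the first main ingredient of the proof of Theorem \ref{main}.

\begin{theorem}\label{chain}
Let $T_0\geq T_1\geq\cdots$ be basic tilting complexes concentrated in degrees $-\ell,\dots,0$,
and put $B_k=\End(T_k)$.
Assume that there is an integer $c$ such that
\[\len_RT_k\leq c\quad\text{and}\quad\len_{B_k}\Hom(T_k,L[m])\leq c\]
for all $k$, all $m$ and all simple $R$-modules $L$.
Then $T_k\simeq T_{k+1}$ for all large $k$.
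\end{theorem}
\begin{proof}
Let $X\in\Kb(\proj R)$ satisfy $T_k\geq X$ for all large $k$,
and let $f_k:N_k\to X$ be a minimal right $\add T_k$-approximation.
We claim that $f_k$ is independent of $k$, up to isomorphism, when $k$ is large.

The $B_k$-module $\Hom(T_k,X)$ has length at most $c\len_RX$,
and $\Hom(T_k,N_k)$ is its projective cover.
Thus the minimal complex $N_k$ has length at most $c^2\len_RX$.
Take a triangle
\[X'\to N_{k+1}\xrightarrow{f_{k+1}}X\to X'[1].\]
By Lemma \ref{resolution} we have $T_{k+1}\geq X'$, and hence $T_k\geq X'$.
So $\Hom(N_k,X'[1])=0$, and $f_k$ factors through $f_{k+1}$.
The claim now follows from Lemma \ref{stabilize}.

In particular $X'$ is independent of large $k$, and $T_k\geq X'$ for all large $k$.
We may therefore apply the claim again to $X'$.
Starting with $X=R[\ell]$ and doing this $\ell+1$ times,
we find that the objects $M_0,\dots,M_\ell$ which Lemma \ref{resolution} attaches to $T_k$ and $R[\ell]$
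are independent of large $k$.
By Lemma \ref{resolution}(2), so is $\add T_k$.
\end{proof}


\section{Exact bimodules}\label{exact section}

\subsection{Definitions and examples}

The notions in (a) and (b) below go back to Azumaya \cite{Az}; see also \cite{CFH}.

\begin{definition}
\begin{enumerate}[(a)]
\item An $(F,A)$-bimodule $W$ is \emph{balanced}
if $F/\ann_FW$ and $A/\ann_AW$ are simple artinian rings and $W$ is a Morita equivalence bimodule between them.
Such a bimodule is simple.
\item A bimodule is \emph{exact} if it has a finite composition series with balanced factors.
A ring $A$ is \emph{exact} if it is exact as an $A$-bimodule.
\item A ring $R$ is an \emph{exact extension} of a subring $A$ if it is exact as an $A$-bimodule.
A ring is \emph{virtually exact} if it is Morita equivalent to an exact extension.
\end{enumerate}
\end{definition}

Exact bimodules have finite length on both sides, and are closed under subquotients and extensions.
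In particular, if $R$ is an exact extension of $A$, then $A$ and $R$ are left and right artinian.

\begin{example}\label{examples}
(1) Division rings and commutative artinian rings are exact, and so are serial artinian rings \cite{Az}.

(2) Let $A$ be an exact subring of $R$, and assume that $R=\sum_{i=1}^nAx_i$ with $Ax_i=x_iA$.
The bimodule $Ax_i$ is a factor ring of $A$
whose right action is twisted by an isomorphism with another factor ring of $A$.
So it is exact, and $R$ is an exact extension of $A$.

(3) By (2), the following rings are exact extensions:
Artin algebras; crossed products $A*G$ of an exact ring with a finite group;
and the rings $A\otimes_k\Lambda$, where $A$ is an exact ring with a central subfield $k$
and $\Lambda$ is a finite dimensional $k$-algebra.
\end{example}

Let $A$ be an artinian ring and $F$ any ring.
We call an $(F,A)$-bimodule \emph{finite} if it has finite length over $A$; nothing is required on the left.
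A finite simple bimodule $W$ is a module over a simple factor ring of $A$,
and it is balanced if and only if $F\to\End_A(W)$ is surjective.

\begin{lemma}\label{calculus}
Let $A$ and $A'$ be artinian rings and $W$ a finite simple $(F,A)$-bimodule.
\begin{enumerate}[{\rm (1)}]
\item Let $G$ be a balanced $(A,A')$-bimodule with $W\otimes_AG\neq0$.
Then $W\otimes_AG$ is finite and simple, and it is balanced if and only if $W$ is.
\item Let $V$ be a finite simple $(F',A)$-bimodule with $\Hom_A(W,V)\neq0$.
If one of $W$ and $V$ is balanced, then $\Hom_A(W,V)$ is a simple $(F',F)$-bimodule.
If both are balanced, then so is $\Hom_A(W,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $A$ acts on the two bimodules through the same simple factor ring.
On modules over this ring $-\otimes_AG$ is a Morita equivalence.
It preserves submodule lattices and endomorphism rings, which gives (1).
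If $W$ is balanced, then $\Hom_A(W,-)$ is a Morita equivalence,
so the subbimodules of $\Hom_A(W,V)$ correspond to those of $V$.
If $V$ is balanced, then $\Hom_A(-,V)$ is a duality on finitely generated modules,
so they correspond to the factor bimodules of $W$.
Finally, $\Hom_A(W,V)$ is a Morita equivalence bimodule between $\End_A(V)$ and $\End_A(W)$.
\end{proof}

We shall combine this with the following remark.
Let $M$ and $N$ be bimodules with finite composition series, and let $W$ and $V$ run through their respective factors.
By right exactness, $M\otimes_AN$ has a finite filtration by quotients of the bimodules $W\otimes_AV$.
By left exactness, $\Hom_A(M,N)$ has a finite filtration by subbimodules of the bimodules $\Hom_A(W,V)$.
In particular, \emph{tensor products and $\Hom$ bimodules of exact bimodules are exact.}

\subsection{Separating the exact factors}

In this subsection $R$ is an exact extension of $A$, with radical $J$, and $F$ is any ring.
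We say that an $(F,R)$-bimodule is \emph{$A$-exact} if it is exact as an $(F,A)$-bimodule.

\begin{lemma}\label{two kinds}
Let $W$ be a finite simple $(F,R)$-bimodule.
Then either all of its composition factors as an $(F,A)$-bimodule are balanced, or none of them is.
\end{lemma}
\begin{proof}
Let $W_0$ be a simple $(F,A)$-subbimodule of $W$.
Then $W=W_0R$ is a quotient of $W_0\otimes_AR$, and Lemma \ref{calculus}(1) applies.
\end{proof}

Thus there are two kinds of finite simple $(F,R)$-bimodules: those which are $A$-exact and those which are not.
The next result, which is in the spirit of the Dedekind--Artin theorem on independence of embeddings,
separates the two kinds once the action of $F$ is forgotten.

\begin{proposition}\label{splitting}
Let $0=M_0\subset M_1\subset\cdots\subset M_t=M$ be a composition series of a finite $(F,R)$-bimodule.
Then there is an idempotent $e\in\End_R(M)$ which preserves every $M_j$,
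and which induces the identity on the $A$-exact factors $M_j/M_{j-1}$ and zero on the others.
\end{proposition}
\begin{proof}
It is enough to find an endomorphism with these properties which need not be idempotent.
Indeed, Fitting's decomposition is functorial,
so the projection onto the summand on which this endomorphism is invertible has the same properties.

We use induction on $t$, the case $t=0$ being trivial.
Put $M'=M_{t-1}$ and $W=M/M'$, and let $e'$ be an idempotent for $M'$.
Put $\varepsilon=1-e'$ if $W$ is $A$-exact, and $\varepsilon=e'$ otherwise.
Then $\varepsilon$ induces zero on the factors of the same kind as $W$, and the identity on the remaining ones.
Define
\[N=\{n\in\End_R(M')\mid n(M_j)\subseteq M_{j-1}\text{ for }1\leq j<t\}.\]
Let $\Gamma$ be the subring of $\End_R(M')$ generated by $N$, $\varepsilon$ and the image of $F$.
Then $N$ is an ideal of $\Gamma$, and $\varepsilon$ is central modulo $N$.

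The group $H=\Ext^1_R(W,M')$ is a $(\Gamma,F)$-bimodule.
The class $\xi\in H$ of $M$ satisfies $\varphi\xi=\xi\varphi$ for all $\varphi\in F$,
so $N\xi$ is a subbimodule of $H$.

(i) We prove that $\varepsilon\xi\in N\xi$.
Suppose not.
The subbimodule of $H/N\xi$ generated by $\varepsilon\xi$ has a simple quotient $Z$.
The image $z\in Z$ of $\varepsilon\xi$ satisfies
\[z\neq0,\qquad\varepsilon z=z,\qquad\varphi z=z\varphi\quad(\varphi\in F).\]
The images of the groups $\Ext^1_R(W,M_j)$ form a filtration of $H$.
Hence $Z$ is a subquotient of $\Ext^1_R(W,V)$ for some factor $V=M_j/M_{j-1}$ with $j<t$.
Since $\varepsilon z\neq0$, exactly one of $W$ and $V$ is $A$-exact.
The ring $\Gamma$ acts on $V$ through the image of $F$, so $Z$ is simple as an $F$-bimodule.

For finitely generated semisimple $R$-modules $W$ and $V$ there is a natural isomorphism
\[\Ext^1_R(W,V)\simeq\Hom_R(W\otimes_RJ,V).\]
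For $W=R/J$ it comes from $0\to J\to R\to R/J\to0$, and it extends to $\add(R/J)$ by additivity.
The right-hand side embeds in $\Hom_A(W\otimes_AJ,V)$.
Thus $Z$ is a subquotient of $\Hom_A(W',V')$,
where $W'$ and $V'$ are composition factors of the $(F,A)$-bimodules $W\otimes_AJ$ and $V$.

The $A$-bimodule $J$ is exact.
By Lemmas \ref{calculus}(1) and \ref{two kinds}, exactly one of $W'$ and $V'$ is therefore balanced.
By Lemma \ref{calculus}(2) we get $Z\simeq\Hom_A(W',V')$.
Now $z$ corresponds to a non-zero homomorphism of bimodules $W'\to V'$.
So $W'\simeq V'$, which is a contradiction.

(ii) By (i) there is $n\in N$ with $(\varepsilon-n)\xi=0$.
Hence $\varepsilon-n$ extends to an $R$-linear map $v:M\to M'\subseteq M$.
It preserves the series, induces zero on the factors of the same kind as $W$, including $W$ itself,
and induces the identity on the others.
We take $1-v$ if $W$ is $A$-exact, and $v$ otherwise.
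\end{proof}

\begin{remark}\label{complexes}
Proposition \ref{splitting} also holds for bounded complexes of finite $(F,R)$-bimodules, with $e$ a chain map.
Indeed, complexes of $R$-modules in a fixed range of degrees are modules over $R\otimes_{\mathbb Z}\Sigma$,
where $\Sigma$ is the path ring over $\mathbb Z$ of a linearly oriented quiver modulo the paths of length two.
As $\Sigma$ is free of finite rank over $\mathbb Z$, this ring is again an exact extension of $A$.
\end{remark}


\section{Tilting complexes over exact extensions}\label{tilting section}

In this section $R$ is an exact extension of $A$, with radical $J$.
We do not yet assume that $R$ is self-injective.

\begin{definition}
A bounded complex $X$ of finitely generated projective $R$-modules is \emph{admissible}
if some ring $F$ acts on $X$ by chain maps in such a way that every $(F,R)$-bimodule $X^m$ is $A$-exact.
\end{definition}

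For example $R$ is admissible, with $F=A$.
Shifts of admissible complexes are admissible.
So are finite direct sums, on which the product of the rings acts.

\begin{lemma}\label{approximation}
Let $X$ be an admissible complex and $T\in\Kb(\proj R)$.
Let $f:M\to X$ be a chain map from a minimal complex
which is a minimal right $\add T$-approximation in $\Kb(\proj R)$.
Then $M$ and the mapping cone $C$ of $f$ are admissible.
\end{lemma}
\begin{proof}
Let $F$ be a ring which makes $X$ admissible.
We regard $X$ as a subcomplex of $C$ with quotient $M[1]$.
Let $F'$ be the ring of pairs $(\varphi,\gamma)$,
where $\varphi\in F$ and $\gamma$ is a chain endomorphism of $C$ extending the action of $\varphi$ on $X$.
For each $\varphi$, the map $\varphi f$ factors through $f$ up to homotopy,
and a factorization together with a homotopy defines such a $\gamma$.
So $F'\to F$ is surjective, and the terms of $X$ are $A$-exact as $(F',R)$-bimodules.

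Choose a composition series of the complex $C$ of $(F',R)$-bimodules which passes through $X$.
Let $e$ be the idempotent given by Proposition \ref{splitting} and Remark \ref{complexes}.
Its restriction to $X$ is an idempotent which induces the identity on all factors, so it is $1_X$.
Hence the endomorphism $\bar e$ of $M$ induced by $e$ satisfies $f\bar e=f$ in $\Kb(\proj R)$.
Since $f$ is right minimal and $M$ is a minimal complex, $\bar e$ is an isomorphism of complexes.
Thus $e$ is invertible, and so $e=1$.
This means that all composition factors of $C$ are $A$-exact.
The action of $F'$ makes both $C$ and $C/X=M[1]$ admissible.
\end{proof}

\begin{proposition}\label{admissible}
For any tilting complex $T$ there is an admissible minimal complex $\widetilde T$
with $\add\widetilde T=\add T$.
\end{proposition}
\begin{proof}
We may assume that $T$ is concentrated in degrees $-\ell,\dots,0$.
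Apply Lemma \ref{resolution} to $X_0=R[\ell]$,
taking $M_j$ to be a minimal complex and $X_{j+1}[1]$ to be the mapping cone of $f_j$.
By Lemma \ref{approximation} and induction, all $X_j$ and $M_j$ are admissible.
Put $\widetilde T=M_0\oplus\cdots\oplus M_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
We may assume that the given virtually exact ring is $R$.
By Theorem \ref{Rickard} and Proposition \ref{admissible},
a ring derived equivalent to $R$ is Morita equivalent to $\End(\widetilde T)$ for an admissible complex $\widetilde T$.
Let $F$ be a ring which makes $\widetilde T$ admissible.
As an $F$-bimodule, $\End(\widetilde T)$ is a subquotient of the exact bimodule
$\bigoplus_m\Hom_A(\widetilde T^m,\widetilde T^m)$.
Hence $\End(\widetilde T)$ is an exact extension of the image of $F$.
\end{proof}

To apply Theorem \ref{chain} we need more precise information. Put $S=A/\rad A$.

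\begin{definition}
A \emph{test bimodule} is an $(R,S)$-bimodule $V$ with $JV=0$ which is exact as an $(A,S)$-bimodule.
It is \emph{faithful} if $P\otimes_RV\neq0$ for every non-zero $P\in\proj R$.
\end{definition}

The bimodule $V_0=(R/J)\otimes_AS$ is a test bimodule, and it is faithful by Nakayama's lemma.

We write $(-)^\vee=\Hom_S(-,S)$.
For a test bimodule $V$, the $R$-module $V^\vee$ is finitely generated and semisimple,
and $\Hom_R(P,V^\vee)\simeq(P\otimes_RV)^\vee$.
So $V$ is faithful if and only if every simple $R$-module is a summand of $V^\vee$.

Let $T$ be a basic tilting complex and $B=\End(T)$,
so that $B/\rad B=D_1\times\cdots\times D_n$ with division rings $D_i$.
Since $T$ is minimal, $T^m\otimes_RV=H^m(T\otimes_RV)$ is a finite $(B,S)$-bimodule,
and we have an isomorphism of $(S,B)$-bimodules
\begin{equation}\label{top}
\Hom(T,V^\vee[-m])\simeq(T^m\otimes_RV)^\vee.
\end{equation}
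Each composition factor $W$ of $T^m\otimes_RV$ is a simple $(D_i,S)$-bimodule for a unique $i$.
We put $W^{\vee*}=\Hom_{D_i}(W^\vee,D_i)$, which is again a $(D_i,S)$-bimodule.
A \emph{twist} of $W$ is the bimodule obtained by composing the right action with an automorphism of $S$.
Twisting changes neither $\len_SW$ nor $\dim_{D_i}W^\vee$.

The following is the second main ingredient of the proof of Theorem \ref{main}.

\begin{proposition}\label{double dual}
In this situation $W^\vee$ is finite dimensional over $D_i$, and $W^{\vee*}$ is isomorphic to a twist of $W$.
\end{proposition}
\begin{proof}
Put $D=D_i$, and let $S'$ be the simple factor of $S$ through which $S$ acts on $W$.
Take $\widetilde T$ as in Proposition \ref{admissible}, with its ring $F$.

(i) We find a finite simple $(F,D)$-bimodule $Q$ such that $Q\otimes_DW$ is exact.
The $(F,B)$-bimodule $P=\Hom(T,\widetilde T)$ is a progenerator over $B$.
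Since $H^m(-\otimes_RV)$ is an additive functor on $\add T$, we have
\[P\otimes_B(T^m\otimes_RV)\simeq\widetilde T^m\otimes_RV\]
as $(F,S)$-bimodules.
The right-hand side is a quotient of $\widetilde T^m\otimes_AV$, so it is exact.
As $P$ is flat over $B$, the bimodule $P\otimes_BW$ is a subquotient of it.
Thus any simple quotient $Q$ of the non-zero $(F,D)$-bimodule $P\otimes_BD$ has the required property.

(ii) Let $H$ be a simple quotient of the bimodule $Q\otimes_DW$.
It is a Morita equivalence bimodule between a simple artinian factor ring $F'$ of $F$ and $S'$.
By adjunction we get a non-zero homomorphism of bimodules $Q\to\Hom_S(W,H)$,
whose target is simple by Lemma \ref{calculus}(2).
Therefore
\[Q\simeq\Hom_S(W,H)\simeq H\otimes_SW^\vee.\]
Since $H$ is a generator over $S'$ and $Q$ is finite dimensional over $D$, so is $W^\vee$.
Moreover $F$ acts on $Q$ through $F'$, and the simple $(D,F')$-bimodule $Q^*=\Hom_D(Q,D)$ satisfies
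\[Q^*\simeq\Hom_S(H,W^{\vee*})\simeq W^{\vee*}\otimes_SH^\vee.\]

(iii) Let $G$ be a simple subbimodule of $Q\otimes_DW$.
It is also a Morita equivalence bimodule between $F'$ and $S'$.
By adjunction the inclusion gives a non-zero homomorphism $Q^*\otimes_{F'}G\to W$ between simple bimodules.
Hence
\[W\simeq Q^*\otimes_{F'}G\simeq W^{\vee*}\otimes_{S'}(H^\vee\otimes_{F'}G).\]
The last factor is an invertible bimodule over the simple artinian ring $S'$.
It has the same length as $S'$, so it is free of rank one and is given by an automorphism of $S'$.
This proves the assertion.
\end{proof}


\section{Derived invariance of self-injectivity}\label{QF section}

In this section $R$ is a quasi-Frobenius ring which is an exact extension of $A$.
We keep the notation of Section \ref{tilting section}.
We use the following standard facts \cite[\S15]{L}.
Projective and injective $R$-modules coincide, injective hulls of simple $R$-modules are finitely generated,
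and the left and right socles of $R$ are equal.
Moreover a right artinian right self-injective ring is quasi-Frobenius.

\begin{lemma}\label{prime}
For a test bimodule $V$, put $V'=\Hom_R(V^\vee,R)$.
Then $V'$ is a test bimodule, and it is faithful if $V$ is.
\end{lemma}
\begin{proof}
Every homomorphism $V^\vee\to R$ has its image in the socle of $R$, so $JV'=0$.
The $(S,A)$-bimodule $V^\vee$ is exact,
and $V'$ is a subbimodule of the exact $(A,S)$-bimodule $\Hom_A(V^\vee,R)$.
For $P\in\proj R$ we have $P\otimes_RV'\simeq\Hom_R(V^\vee,P)$.
This is non-zero if $P\neq0$ and $V^\vee$ contains every simple module.
\end{proof}

\begin{definition}
Let $T$ be a basic tilting complex, and take $B$ and $\Phi$ as in Theorem \ref{Rickard}.
Let $E$ be the injective hull of $B/\rad B$ in $\Mod B$.
We define $\nu T=\Phi^{-1}E\in\Db(\Mod R)$.
\end{definition}

For $X\in\Db(\Mod R)$ there is a natural isomorphism
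\begin{equation}\label{Serre}
\Hom(X,\nu T)\simeq\Hom_B(\Hom(T,X),E).
\end{equation}
Restriction to the socle gives a surjection $\End_B(E)\to B/\rad B$ whose kernel is the radical.
In this way we identify the semisimple quotients of $\End(\nu T)$ and $\End(T)$.

\begin{proposition}\label{nu}
Let $T$ be a basic tilting complex concentrated in degrees $-\ell,\dots,0$.
\begin{enumerate}[{\rm (1)}]
\item $\nu T$ is a basic tilting complex concentrated in the same range of degrees, and $T\geq\nu T$.
\item For any test bimodule $V$ and any $m$,
the composition factors of the $(\End(\nu T),S)$-bimodule $(\nu T)^m\otimes_RV'$
are obtained from those of $T^m\otimes_RV$ by replacing each of them with a twist.
\item If $U$ is a basic tilting complex with $\nu U\simeq\nu T$, then $U\simeq T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We prove (2), together with the fact that $\nu T$ lies in $\Kb(\proj R)$.
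Let $I$ be a minimal injective resolution of $\nu T$, so that its differential vanishes on socles.
As $V^\vee$ is semisimple, \eqref{Serre} and \eqref{top} give isomorphisms of $(\End(\nu T),S)$-bimodules
\[\Hom_R(V^\vee,I^m)\simeq\Hom(V^\vee[-m],\nu T)\simeq\Hom_B((T^m\otimes_RV)^\vee,E).\]
The functors $(-)^\vee$ and $\Hom_B(-,E)$ are exact.
So the right-hand side has a filtration with factors $\Hom_B(W^\vee,E)\simeq W^{\vee*}$,
where $W$ runs through the composition factors of $T^m\otimes_RV$.
By Proposition \ref{double dual}, $W^{\vee*}$ is a twist of $W$.

Now take $V=V_0$, so that $V^\vee$ contains every simple module.
We see that $\soc I^m$ has finite length, and is zero if $T^m=0$.
Hence $I$ is a complex of finitely generated projective modules concentrated in degrees $-\ell,\dots,0$.
It has no non-zero contractible summand, so it is the minimal complex representing $\nu T$.
Since $\Hom_R(V^\vee,I^m)\simeq I^m\otimes_RV'$ for every test bimodule $V$, we obtain (2).

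(ii) We complete the proof of (1).
Since $E$ is an injective module, $\Hom(\nu T,\nu T[m])$ and $\Hom(T,\nu T[m])$ vanish for $m\neq0$.
The indecomposable summands of $E$ are pairwise non-isomorphic.
It remains to show that $R\in\thick\nu T$.

The ring $B$ is artinian by Theorem \ref{closed}.
By (i), both $E=\Phi(\nu T)$ and $\Phi R$ lie in $\Kb(\proj B)$, so they have cohomology of finite length.
Hence the terms of a minimal injective resolution of $\Phi R$ belong to $\add E$.
For each of the finitely many simple $B$-modules $L$, the self-injectivity of $R$ gives
\[\Hom(L,\Phi R[m])\simeq\Hom_R(H^{-m}(\Phi^{-1}L),R),\]
which vanishes for almost all $m$.
So this resolution is bounded, and $\Phi R\in\thick E$.

(iii) We prove (3).
As $E$ is a cogenerator, \eqref{Serre} shows that $\Hom(T,X)=0$ if and only if $\Hom(X,\nu T)=0$.
The same holds for $U$.
Thus $\Hom(T,X)=0$ if and only if $\Hom(U,X)=0$.
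It follows that $T\geq U\geq T$, and so $U\simeq T$.
\end{proof}

We can now prove the first half of Theorem \ref{main}.

\begin{theorem}\label{stable}
Every basic tilting complex $T$ satisfies $\nu T\simeq T$, and $\End(T)$ is quasi-Frobenius.
\end{theorem}
\begin{proof}
We may assume that $T$ is concentrated in degrees $-\ell,\dots,0$.
Put $T_0=T$, $T_{k+1}=\nu T_k$ and $B_k=\End(T_k)$.
By Proposition \ref{nu}(1) we get a chain $T_0\geq T_1\geq\cdots$
of basic tilting complexes concentrated in these degrees.
Starting from $V_0$, put $V_{k+1}=V_k'$.
These are faithful test bimodules by Lemma \ref{prime}.
By Propositions \ref{double dual} and \ref{nu}(2), the numbers
\[a=\sum_m\len_S(T_k^m\otimes_RV_k)\quad\text{and}\quad b=\sum_m\len_{B_k}(T_k^m\otimes_RV_k)^\vee\]
are finite and independent of $k$.

Since $V_k$ is faithful, the terms of $T_k$ have at most $a$ indecomposable summands in total.
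Thus $\len_RT_k\leq a\len_RR$.
Every simple $R$-module $L$ is a summand of $V_k^\vee$,
so \eqref{top} gives $\len_{B_k}\Hom(T_k,L[m])\leq b$ for all $m$.

By Theorem \ref{chain} we have $T_k\simeq T_{k+1}$ for some $k$.
If $k>0$, this says that $\nu T_{k-1}\simeq\nu T_k$,
whence $T_{k-1}\simeq T_k$ by Proposition \ref{nu}(3).
Descending to $k=0$, we obtain $T\simeq\nu T$.
Applying $\Phi$ gives $B\simeq E$, so the artinian ring $B$ is right self-injective.
\end{proof}

Let $P_1,\dots,P_n$ be the indecomposable projective $R$-modules up to isomorphism.
The \emph{Nakayama permutation} $\sigma$ of $R$ is defined by the condition
that $P_{\sigma(j)}$ is the injective hull of $P_j/P_jJ$.

\begin{proof}[Proof of Theorem \ref{main}]
Both assertions are invariant under Morita equivalence.
So we may assume that the two rings are $R$ and $B=\End(T)$, where $T$ is a basic tilting complex.
The ring $B$ is quasi-Frobenius by Theorem \ref{stable}. Let $\pi$ be its Nakayama permutation.

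The classes of the indecomposable summands of $T$ form a basis of the Grothendieck group of $\Kb(\proj R)$.
Hence there are $n$ of them, say $T(1),\dots,T(n)$, where $T(i)$ corresponds to $D_i$.
The summand of $\nu T$ corresponding to $D_i$ is isomorphic to $T(\pi(i))$.
Counting in Proposition \ref{nu}(2) only the factors which belong to $D_i$, we get
\[\len_S(T(\pi(i))^m\otimes_RV')=\len_S(T(i)^m\otimes_RV)\]
for every test bimodule $V$.

Fix $j$, and let $V$ be the summand of $V_0$ given by the $j$-th simple factor of $R/J$.
Then $\len_S(P_l\otimes_RV)=\delta_{lj}w$ for some $w>0$.
The equality above, applied to the tilting complex $P_1\oplus\cdots\oplus P_n$,
gives $\len_S(P_{\sigma(l)}\otimes_RV')=\delta_{lj}w$.
Applied to $T$, it therefore says that the multiplicity of $P_{\sigma(j)}$ in $T(\pi(i))^m$
equals the multiplicity of $P_j$ in $T(i)^m$.

Write $[T(i)]=\sum_jg_{ij}[P_j]$ in the Grothendieck group.
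The matrix $(g_{ij})$ is invertible and satisfies $g_{\pi(i)\sigma(j)}=g_{ij}$.
So the permutation matrices of $\pi$ and $\sigma$ are similar over $\mathbb Q$.
Then $\pi^r$ and $\sigma^r$ have the same number of fixed points for all $r$,
and hence $\pi$ and $\sigma$ are conjugate.
\end{proof}

\begin{corollary}
Let $D$ be any division ring.
Every ring derived equivalent to one of the following rings is quasi-Frobenius:
\begin{enumerate}[{\rm (1)}]
\item an exact quasi-Frobenius ring, for instance a serial one;
\item $D\otimes_k\Lambda$, where $\Lambda$ is a finite dimensional self-injective algebra
over a central subfield $k$ of $D$;
\item a crossed product $D*G$ with a finite group $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
These rings are exact extensions by Example \ref{examples}.
A ring $R$ in (2) or (3) is self-injective, because it belongs to $\add\Hom_D(R,D)$.
So Theorem \ref{main} applies.
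\end{proof}

The next example shows that the finiteness theorem used in \cite{AR,A} fails already in case (2).

\begin{example}\label{many rigid}
Let $K$ be a differential field of characteristic zero whose derivation is surjective;
one is obtained by repeatedly adjoining antiderivatives.
Let $D=K(\!(\partial^{-1})\!)$ be the division ring of formal pseudo-differential operators.
The commutator with $\partial$ differentiates the coefficients, so $[D,\partial]=D$.
Conjugation in $D$ preserves leading terms,
so the elements $\lambda\partial$ with $\lambda\in\mathbb Q\setminus\{0\}$ are pairwise non-conjugate.

Let $\Lambda$ be the trivial extension of the Kronecker algebra over $\mathbb Q$,
and put $R=D\otimes_{\mathbb Q}\Lambda$.
We have $\Hom_R(P_2,P_1)=D\alpha\oplus D\beta$,
and the radicals of $\End_R(P_1)$ and $\End_R(P_2)$ annihilate this bimodule.
For $x\in D$ consider the two-term complex
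\[X_x=(P_2\xrightarrow{\ \alpha+x\beta\ }P_1).\]
Then
\[\Hom(X_x,X_x[1])\simeq D^2/\{(u-v,\,ux-xv)\mid u,v\in D\}\simeq D/[D,x],\]
and $X_x\simeq X_y$ if and only if $x$ and $y$ are conjugate.
Thus the $X_{\lambda\partial}$ are infinitely many pairwise non-isomorphic complexes with the same terms,
all satisfying $\Hom(X,X[m])=0$ for $m>0$.
\end{example}

\begin{remark}\label{general}
Theorem \ref{chain} holds over every right artinian ring.
Exactness is used to verify its two numerical hypotheses for the chain $T\geq\nu T\geq\cdots$,
and to show that this chain stays in $\Kb(\proj R)$.
Both steps depend on Lemma \ref{calculus},
and for general bimodules over division rings a tensor product of simple bimodules need not be simple.
We do not know whether Question \ref{question} has a positive answer
when neither of the two rings is virtually exact.
\end{remark}


\end{document}
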